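\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Sg}{\Sigma}
\newcommand{\Sgbar}{\overline{\Sigma}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Pbar}{\overline{\mathfrak P}}
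\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sL}{\mathscr L}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\rN}{\mathrm N}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\lcyc}{\ell^{\mathrm{cyc}}}
\newcommand{\lac}{\ell^{\mathrm{ac}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\length}{length}

\title[Trivial zeros without CM congruence]{Trivial zeros of the Katz $p$-adic $L$-functions for CM fields without CM congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

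\begin{document}

\begin{abstract}
We give a short proof of the theorems of Betina and Hsieh on the trivial zeros of the Katz $p$-adic $L$-functions, including their first derivative formula. Their proof combines Hsieh's divisibility in the main conjecture with congruences between CM and non-CM Hida families. We keep the first ingredient and replace the second by an argument in class field theory. The proof also gives the leading term at a trivial zero of any rank, along any $\Z_p$-extension in the cyclotomic-anticyclotomic tower, and for characters that need not be anticyclotomic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Trivial zeros of the Katz $p$-adic $L$-functions}
Throughout, $K$ is a CM field with complex conjugation $c$, and $F$ is its maximal totally real subfield, of degree $d$ and discriminant $\Delta_F$. We fix a prime $p$ such that the primes of $F$ above $p$ all split in $K$, embeddings of $\overline\Q$ into $\C$ and $\C_p$, and a $p$-ordinary CM type $\Sg$. Thus the set $\Sg_p$ of primes induced by $\Sg$ and its conjugate $\Sgbar_p$ partition the primes of $K$ above $p$. Let $K_\infty$ be the compositum of the cyclotomic $\Z_p$-extension and the anticyclotomic $\Z_p^d$-extension of $K$, and put $\Gamma=\Gal(K_\infty/K)$.

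Let $\chi$ be a finite order character of $G_K$, unramified above $p$, with values in the integer ring $\cW$ of a finite extension $E$ of $\widehat{\Q}_p^{\rm ur}$. Katz \cite{Katz} and Hida--Tilouine \cite{HT93} attach to $\chi$ a $p$-adic $L$-function
\[\cL_\Sg(\chi)\in\Lambda:=\cW[[\Gamma]],\]
which we normalize as in \cite[(1.1)]{BH}. The part of its interpolation property that we need is recalled in \eqref{E:interp}. For a continuous homomorphism $\ell:\Gamma\to E$ and $s\in\Z_p$ near $0$, write
\[\cL^\ell_\Sg(s,\chi):=\exp(s\ell)\bigl(\cL_\Sg(\chi)\bigr)\]
for its value at the character $\exp(s\ell)$. The logarithm $\lcyc$ of the cyclotomic character gives the cyclotomic $p$-adic $L$-function $L_\Sg(s,\chi):=\cL_\Sg^{\lcyc}(s,\chi)$. Put
\[\Sg_p^{\irr}=\{\fP\in\Sg_p\mid \chi(\Pbar)=1\},\qquad
r_\Sg(\chi)=\begin{cases}\#\Sg_p^{\irr}&\text{if }\chi\neq\one,\\ \#\Sg_p-1&\text{if }\chi=\one.\end{cases}\]
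The order of $L_\Sg(s,\chi)$ at $s=0$, a point outside the range of interpolation, is conjectured to be $r_\Sg(\chi)$ \cite[Conjecture 1]{BH}.

The expected leading term involves an $\sL$-invariant, due to B\"uy\"ukboduk and Sakamoto \cite{BS1}. Let $H/K$ be the extension cut out by $\chi$, with group $G$. Let $e_\chi\in E[G]$ be the idempotent of $\chi$, and put $A[\chi]=e_\chi(E\otimes_\Z A)$ for a $\Z[G]$-module $A$. On the $\Sgbar_p$-units of $H$, the $p$-adic logarithms at the primes above $\Sg_p$ define a map
\[\log_{\Sg,p}:E\otimes_\Z\fo_{H,\Sgbar_p}^\times\longrightarrow Y:=E\otimes_{\Q_p}\prod_{v\mid\Sg_p}H_v.\]
The \emph{$\Sg$-Leopoldt conjecture for $\chi$} is the assertion
\begin{equation}\label{Leo}\tag{$\Sg$-Leo}
\log_{\Sg,p}\text{ is injective on }\fo_H^\times[\chi].
\end{equation}
Assume it, and let $\chi\neq\one$ and $r=r_\Sg(\chi)$. Let $w_1,\dots,w_r\in\Sgbar_p$ be the conjugates of the primes in $\Sg_p^{\irr}$. Choose a prime $v_i$ of $H$ above $w_i$, so that $H_{v_i}=K_{w_i}$. The kernel $\bU_\chi$ of $\log_{\Sg,p}$ on $\fo_{H,\Sgbar_p}^\times[\chi]$ has a unique basis $u_1,\dots,u_r$ with $\ord_{v_i}(u_j)=\delta_{ij}$ (see \S\ref{SS:Leo}). Extend the reciprocity maps $\rec_{v_i}:H_{v_i}^\times=K_{w_i}^\times\to\Gamma$ linearly, and put
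\begin{equation}\label{E:Linv}
\gamma_{ij}:=\rec_{v_i}(u_j)\in E\otimes_{\Z_p}\Gamma,\qquad
\sL_\chi^\ell:=(-1)^r\det\bigl(\ell(\gamma_{ij})\bigr).
\end{equation}
An empty determinant is $1$. Since $\lcyc\circ\rec_{v_i}=\log_p\circ\,\rN_{K_{w_i}/\Q_p}$, the number $\sL_\chi:=\sL_\chi^{\lcyc}$ is the cyclotomic $\sL$-invariant of \cite[\S1.1]{BH}.

For $F=\Q$, the leading term was computed in \cite{BS1} with elliptic units, and for ring class characters in \cite{CH} with congruences between CM and non-CM forms. For general $F$, the formula of \cite{BS1} depends on the Rubin--Stark conjecture and on conjectural reciprocity laws, and the results of \cite{BS2} on the order of vanishing of $\cL_\Sg(\chi)$ assume the full main conjecture. Betina and Hsieh \cite{BH} treated ranks zero and one assuming only conjectures of Leopoldt type. The purpose of this note is to give a simpler proof of their theorems.

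\subsection{Statement of the main results}
Let $h_{K/F}=h_K/h_F$ be the relative class number. From now on we assume:
\begin{align}
\label{H1}\tag{H1}&p\nmid 6\Delta_Fh_{K/F};\\
\label{H2}\tag{H2}&\text{the order and the conductor of $\chi$ are prime to $p$.}
\end{align}
These are the standing hypotheses of \cite[\S1.2]{BH}, except that $\chi$ may ramify at the primes ramified in $K/F$. The first two theorems below contain Theorems A and B of \cite{BH}.

\begin{thmA}\label{T:A}
Assume \eqref{Leo}, and if $\chi=\one$ assume the Leopoldt conjecture for $F$. Then $L_\Sg(0,\chi)\neq0$ if and only if $r_\Sg(\chi)=0$.
\end{thmA}

\begin{thmA}\label{T:B}
Let $\chi\neq\one$ satisfy \eqref{Leo}. Then $L_\Sg(s,\chi)$ has a simple zero at $s=0$ if and only if $r_\Sg(\chi)=1$ and $\sL_\chi\neq0$.
\end{thmA}

To state the leading term formula, let $\ell_\Sg:\Gamma\to\Q_p$ be the homomorphism, unramified outside $\Sg_p$, such that
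\begin{equation}\label{E:ell}
\ell_\Sg(\Fr_{(\alpha)})=-\log_p\prod_{\sigma\in\Sg}\sigma(\alpha)\qquad\text{for $\alpha\in K^\times$ prime to $\Sg_p$.}
\end{equation}
It is non-zero on $\Fr_{\Pbar}$ for every $\fP\in\Sg_p$ (Lemma \ref{L:ell}). So the equation
\begin{equation}\label{E:improved}
\cL_\Sg^{\ell_\Sg}(s,\chi)=\cL_\Sg^*(s,\chi)\prod_{\fP\in\Sg_p}\Bigl(1-\chi(\Pbar)\exp\bigl(s\,\ell_\Sg(\Fr_{\Pbar})\bigr)\Bigr)
\end{equation}
defines a function $\cL_\Sg^*(s,\chi)$, meromorphic near $s=0$. It is the \emph{improved $p$-adic $L$-function} of \cite[Theorem 1.1]{BH}: under the Leopoldt conjecture for $F$, the character $\boldsymbol\varepsilon_\Sg$ used there has logarithm $\ell_\Sg$.

\begin{thmA}\label{T:C}
Let $\chi\neq\one$ satisfy \eqref{Leo}, and put $r=r_\Sg(\chi)$. Then $\cL_\Sg^*(s,\chi)$ is analytic and non-zero at $s=0$, and for every $\ell:\Gamma\to E$,
\[\cL_\Sg^\ell(s,\chi)=\sL_\chi^\ell\cdot\cL_\Sg^*(0,\chi)\prod_{\fP\in\Sg_p\smallsetminus\Sg_p^{\irr}}\bigl(1-\chi(\Pbar)\bigr)\cdot s^r+O(s^{r+1}).\]
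In particular, if $r>0$ and $\fP_1\in\Sg_p^{\irr}$, then $L_\Sg(0,\chi)=0$ and
\begin{equation}\label{E:derivative}
L_\Sg'(0,\chi)=\sL_\chi\cdot\cL_\Sg^*(0,\chi)\prod_{\fP\in\Sg_p\smallsetminus\{\fP_1\}}\bigl(1-\chi(\Pbar)\bigr).
\end{equation}
\end{thmA}

Formula \eqref{E:derivative} is \cite[Theorem 1.2]{BH}, and the case $\ell=\lac:=\ell_\Sg-\ell_\Sg^c$ is the anticyclotomic formula of \cite[Theorem 6.4]{BH}. In that paper these two formulas and Theorem \ref{T:B} require $\chi$ to be anticyclotomic and $F$ to satisfy the Leopoldt conjecture.

\subsection{The method}
Let $R$ be the localization of $\Lambda$ at its augmentation ideal, and let $F_\Sg(\chi)$ be the characteristic power series of the $\chi$-part of the $\Sg_p$-ramified Iwasawa module. We use two divisibilities in $R$:
\[\cL_\Sg(\chi)\mid F_\Sg(\chi)\mid D.\]
The first is Hsieh's theorem \cite{Hsieh}. In the second, $D$ is an $r\times r$ determinant, supplied by class field theory, whose expansion along any $\ell$ begins with $(-1)^r\sL_\chi^\ell s^r$. Along $\ell_\Sg$ the $\sL$-invariant is an explicit non-zero number, so $D$ has order exactly $r$ in that direction. In the same direction $\cL_\Sg(\chi)$ has order at least $r$, by part (i) of the following theorem (cf.\ \cite[Theorem 1.1(i)]{BH}).

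\begin{thm}\label{T:improved}
\textup{(i)} If $\chi\neq\one$, then $\cL_\Sg^*(s,\chi)$ is analytic at $s=0$.

\textup{(ii)} If $F$ satisfies the Leopoldt conjecture, then $\cL_\Sg^*(s,\one)$ has a simple pole at $s=0$.
\end{thm}

It follows that $D/\cL_\Sg(\chi)$ is a unit of $R$. Its value at the trivial character can be computed along $\ell_\Sg$ and then used along every other $\ell$. This proves Theorem \ref{T:C}.

Hsieh's divisibility is a deep theorem, and we quote it. It is already an input to the proofs of both Theorems A and B in \cite{BH}, where it is specialized to the $\Sg_p$-ramified $\Z_p$-extension to show that $\cL_\Sg^*(0,\chi)\neq0$ \cite[Proposition 6.6]{BH}. By itself it produces no zeros of $\cL_\Sg(\chi)$ and determines no constants. The new point is that the two divisibilities and Theorem \ref{T:improved}(i) force each other to be sharp. As a result, Proposition \ref{P:det} below replaces the Hida families, the Rankin--Selberg calculation and the two-dimensional Galois representations of \cite[\S\S5--7]{BH}. We also have no need for the Eisenstein measure and the toric integrals of \cite[\S4]{BH}. To exclude a pole of $\cL_\Sg^*(s,\chi)$ it is enough to bound a sequence of classical $L$-values, and one Fourier expansion does this. No result of \cite{BH} is used in our proofs.

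Several of the ideas are borrowed. Fixing a constant by means of an improved $p$-adic $L$-function goes back to Greenberg and Stevens \cite{GS}. Proposition \ref{P:det} is an elementary one-sided version of results of B\"uy\"ukboduk and Sakamoto \cite{BS2}, who determine the order of vanishing of the algebraic $p$-adic $L$-function by Selmer complexes, also using the direction $\ell_\Sg$; compare \cite{FG} for totally real fields. Its proof adjoins local generators as in Nekov\'a\v r's extended Selmer groups \cite{Nek}, and extracts a determinant from the reciprocity law as in \cite[\S5]{DKV}. Betina and Hsieh themselves note that \cite{BS2} and \cite{Hsieh}, together with the existence of the trivial zero, give the ``if'' half of Theorem \ref{T:B} \cite[Remark 6.8]{BH}. The proof of Theorem \ref{T:improved}(i) follows Katz's approach to integrality \cite{Katz}; much more general integrality theorems are proved in \cite{KS}. For (ii) we use, as \cite{BH} does, Serre's observation \cite{Serre} that an Eisenstein series with a large constant term is close to a constant.

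\begin{rem}
Theorem 6.4 and Corollary 6.5 in the body of \cite{BH}, taken by themselves, do not use \cite{Hsieh}, and they impose no condition on $h_{K/F}$ or on the order of $\chi$. We obtain these formulas under \eqref{H1} and \eqref{H2}, which covers all the results as stated in the introduction of \cite{BH}. Like that paper, we do not evaluate $\cL_\Sg^*(0,\chi)$.
\end{rem}

Section \ref{S:L} contains two lemmas from class field theory, and \S\ref{S:Hilbert} recalls standard facts about Hilbert modular forms. Theorem \ref{T:improved} is proved in \S\ref{S:Eis}, and Theorems \ref{T:A}, \ref{T:B} and \ref{T:C} in \S\ref{S:Iw}.

\subsection*{Notation and conventions}
Reciprocity maps send uniformizers to geometric Frobenius elements $\Fr_v$. The symbol $\Fr_\fA$ is extended multiplicatively to ideals, and $\chi(\fA)=\chi(\Fr_\fA)$. We write $\fo_L$ for the integers of a field $L$ and $\rN$ for the absolute norm. We embed $K$ in $\C^\Sg=F\otimes_\Q\C$ by $\Sg$, and put $x^{k\Sg}=\prod_\sigma x_\sigma^k$ and $\Tr x=\sum_\sigma x_\sigma$ for $x\in\C^\Sg$. Finally, $\cV\subset\overline\Q$ is the valuation ring of the fixed embedding into $\C_p$, and congruences in $\cV$ are modulo its maximal ideal.

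\section{The $\sL$-invariants}\label{S:L}

\subsection{Consequences of the $\Sg$-Leopoldt conjecture}\label{SS:Leo}
In this subsection $\chi\neq\one$ satisfies \eqref{Leo}. By Dirichlet's theorem and the normal basis theorem, $\fo_H^\times[\chi]$ and $e_\chi Y$ both have dimension $d$. Hence
\begin{equation}\label{E:logiso}
\log_{\Sg,p}\bigl(\fo_H^\times[\chi]\bigr)=e_\chi Y,\qquad \fo_{H,\Sgbar_p}^\times[\chi]=\fo_H^\times[\chi]\oplus\bU_\chi.
\end{equation}
Thus $\bU_\chi$ maps isomorphically onto the $\chi$-part of the divisors of $H$ supported above $\Sgbar_p$. Only $w_1,\dots,w_r$ contribute to this space, each with one dimension. This gives the basis $u_1,\dots,u_r$ of the introduction. We call the other primes of $\Sgbar_p$ \emph{regular}.

\begin{lm}\label{L:CFT}
Let $V$ be a finite-dimensional $E$-vector space. Let $f:G_H\to V$ be a continuous homomorphism, unramified outside $p$, with $f(ghg^{-1})=\chi(g)f(h)$ for $g\in G_K$ and $h\in G_H$. For a prime $v$ of $H$ put $f_v=f\circ\rec_v$, extended linearly to $E\otimes_\Z H_v^\times$.
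\begin{enumerate}
\item[(i)] If $f_v=0$ for all $v$ above $\Sgbar_p$, then $f=0$.
\item[(ii)] If $f_v=0$ for all $v$ above the regular primes, then $\sum_{i=1}^r f_{v_i}(u_j)=0$ for every $j$.
\end{enumerate}
In both cases it suffices to check the hypothesis at one $v$ above each prime of $K$ concerned.
\end{lm}

\begin{proof}
We have $f_{gv}(gx)=\chi(g)f_v(x)$ for $g\in G$, which gives the last assertion. On $\prod_{v\mid\Sg_p}\fo_{H_v}^\times$ the continuous homomorphism $\sum_v f_v$ factors through the logarithm. It therefore comes from an $E$-linear map $\varphi:Y\to V$, and $\varphi=\varphi\circ e_\chi$. The global reciprocity law reads
\begin{equation}\label{E:rec}
\varphi(\log_{\Sg,p}u)+\sum_{v\mid\Sgbar_p}f_v(u)=0\qquad\text{for }u\in E\otimes_\Z\fo_{H,\Sgbar_p}^\times.
\end{equation}
In case (i), this and \eqref{E:logiso} give $\varphi=0$. Then $f$ factors through the finite class group of $H$, so $f=0$. In case (ii), take $u=u_j$. The first term of \eqref{E:rec} vanishes. The primes above $w_i$ are the $\#G$ primes $gv_i$, and $f_{gv_i}(u_j)=\chi(g)f_{v_i}(g^{-1}u_j)=f_{v_i}(u_j)$. Dividing by $\#G$ gives the result.
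\end{proof}

\subsection{The $\Sg_p$-ramified direction}
For $\alpha\in K^\times$ we have $\alpha^\Sg=\prod_{\fP\in\Sg_p}\rN_{K_\fP/\Q_p}(\alpha)$ in $\C_p$. This is a root of unity when $\alpha$ is a unit, since $\fo_F^\times$ has finite index in $\fo_K^\times$. By class field theory, the homomorphism $\sum_\fP\log_p\circ\,\rN_{K_\fP/\Q_p}$ on the local units at $\Sg_p$ therefore extends uniquely to a homomorphism $\ell_\Sg:G_K\to\Q_p$ unramified outside $\Sg_p$. It satisfies \eqref{E:ell}, and hence $\ell_\Sg+\ell_\Sg^c=\lcyc$. So $\ell_\Sg=\frac12(\lcyc+\lac)$ factors through $\Gamma$.

\begin{lm}\label{L:ell}
We have $\ell_\Sg(\Fr_w)\neq0$ for every $w\in\Sgbar_p$. If $\chi\neq\one$ satisfies \eqref{Leo}, then
\[\sL_\chi^{\ell_\Sg}=\prod_{i=1}^r\bigl(-\ell_\Sg(\Fr_{w_i})\bigr)\neq0.\]
\end{lm}

\begin{proof}
Write $w^{h_K}=(\alpha)$. Then $\alpha^\Sg$ is a $p$-adic unit of complex absolute value $(\rN w)^{h_K/2}>1$. It is not a root of unity, so $h_K\ell_\Sg(\Fr_w)=-\log_p\alpha^\Sg\neq0$. As $\ell_\Sg$ is unramified at $w_i$, we have $\ell_\Sg(\gamma_{ij})=\ord_{v_i}(u_j)\,\ell_\Sg(\Fr_{w_i})$, and the matrix in \eqref{E:Linv} is diagonal.
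\end{proof}

\section{Review of Hilbert modular forms and CM points}\label{S:Hilbert}

\subsection{Hilbert modular forms}
Let $N\geq4$ be an integer and let $\fa,\fb$ be fractional ideals of $F$, all prime to $p$. Consider the group of matrices in $\SL_2(F)$ that preserve the lattice $\fb\oplus\fa$ of row vectors and act trivially on it modulo $N$. It acts on the product $\fH^\Sg$ of upper half planes. Let $M_k(\fa,\fb;N)$ be its space of holomorphic modular forms of parallel weight $k$.

The quotient of $\fH^\Sg$ by this group is the set of complex points of a smooth $\cV$-scheme with geometrically connected fibres. This scheme classifies polarized abelian schemes $A$ with real multiplication by $\fo_F$ and a symplectic level $N$ structure \cite{Rap}. A form $f\in M_k(\fa,\fb;N)$ is a function of such an $A$ over $\C$ together with an $\fo_F\otimes\C$-basis $\omega$ of its invariant differentials. If $(A,\omega)$ has period lattice $z\cdot2\pi i(\fa+\fb\tau)$, with the standard polarization and level structure, then
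\begin{equation}\label{E:lattice}
f(A,\omega)=z^{-k\Sg}f(\tau)\qquad\bigl(z\in(\C^\times)^\Sg,\ \tau\in\fH^\Sg\bigr).
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(M1)] \emph{The $q$-expansion principle} (\cite[Th\'eor\`eme 6.7]{Rap}, \cite[\S\S1.2, 1.6, 1.7]{Katz}). If the Fourier coefficients of $f$ at the cusp $\infty$ lie in $\cV$, then $f$ is defined over $\cV$. A form of weight $k$ over $\overline{\mathbf F}_p$ is determined by its $q$-expansion at this cusp.
\item[(M2)] \emph{The Hasse invariant} (\cite[Chapter 5]{Goren}). There is a form $\mathrm{Ha}$ of parallel weight $p-1$ over $\mathbf F_p$ whose $q$-expansion is $1$ and which does not vanish at ordinary points.
\end{itemize}

\subsection{CM points}
Let $\Omega_\infty\in(\C^\times)^\Sg$ be Katz's complex period. It has the following property \cite[\S5.1]{Katz}.
\begin{itemize}
\item[(M3)] For each fractional ideal $\fA$ of $K$ prime to $p$, the torus $\C^\Sg/\fA$ comes from an abelian scheme $A_\fA$ over $\cV$ with ordinary reduction. Its invariant differentials have an $\fo_F\otimes\cV$-basis $\omega_\fA$ with period lattice $\Omega_\infty\fA$.
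\end{itemize}
Such an ideal is projective of rank two over $\fo_F$, so we can write
\begin{equation}\label{E:frame}
\fA=\fa e_1\oplus\fb e_2,\qquad \fa,\fb\text{ prime to }p,\qquad e_2/e_1\in\fH^\Sg.
\end{equation}
Indeed, any splitting into two summands of rank one, taken in either order, has this form after $e_1$ and $e_2$ are rescaled by elements of $F^\times$, by weak approximation. For $f\in M_k(\fa,\fb;N)$ put
\[f[\fA]:=\Bigl(\frac{2\pi i}{\Omega_\infty e_1}\Bigr)^{k\Sg}f(e_2/e_1).\]

\begin{lm}\label{L:CM}
If the Fourier coefficients of $f$ lie in $\cV$, then $f[\fA]\in\cV$. There is an integer $k_\fA\geq1$ such that, if in addition $k_\fA\mid k$ and the $q$-expansion of $f$ is congruent to $1$, then $f[\fA]\equiv1$.
\end{lm}

\begin{proof}
The decomposition \eqref{E:frame} gives $A_\fA$ a polarization and a level $N$ structure over $\C$. They extend over $\cV$, because homomorphisms of abelian schemes extend and $A_\fA[N]$ is a constant group scheme over $\cV$. By \eqref{E:lattice} and (M3) we have $f[\fA]=f(A_\fA,\omega_\fA)$, which lies in $\cV$ by (M1). The Hasse invariant of the reduction of $(A_\fA,\omega_\fA)$ lies in $\overline{\mathbf F}_p^\times$. Let $k_\fA$ be $p-1$ times its order. Under the additional hypotheses, $f$ reduces to $\mathrm{Ha}^{k/(p-1)}$ by (M1) and (M2), and so $f[\fA]\equiv1$.
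\end{proof}

\section{Eisenstein series and the improved $p$-adic $L$-function}\label{S:Eis}

\subsection{The values of Eisenstein series at CM points}
Let $k\geq4$ be even, and let $U_N$ be the group of units of $F$ congruent to $1$ modulo $N$. For $a_0\in N^{-1}\fa$ and $b_0\in N^{-1}\fb$, the classical Eisenstein series
\[\bE_k(\tau;\fa,\fb,a_0,b_0):=\frac{(k-1)!^d}{(2\pi i)^{kd}}\sum_{(a,b)}(a+b\tau)^{-k\Sg}\]
converges absolutely and belongs to $M_k(\fa,\fb;N)$. Here $(a,b)$ runs over the non-zero elements of $(a_0+\fa)\times(b_0+\fb)$ modulo $U_N$. For fixed $b\neq0$, apply Poisson summation to the sum over $a$. With $\mathfrak d_F$ the different of $F$, this gives
\begin{equation}\label{E:Fourier}
\bE_k=c_0+\frac1{\rN\fa\sqrt{\Delta_F}}\sum_{\substack{b\in(b_0+\fb)/U_N\\ b\neq0}}\ \sum_{\substack{\nu\in\fa^{-1}\mathfrak d_F^{-1}\\ \nu b\gg0}}|\rN_{F/\Q}\,\nu|^{k-1}\,e^{2\pi i\Tr(\nu a_0)}\,e^{2\pi i\Tr(\nu b\tau)},
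\end{equation}
where the constant $c_0$ is the contribution of the terms with $b=0$. Each exponent $\nu b$ occurs finitely often, and $\fa\mathfrak d_F$ is prime to $p$. So all non-constant Fourier coefficients lie in $\cV$. If $b_0\notin\fb$, then $c_0=0$.

For $\fA$ prime to $p$ and $t\in N^{-1}\fA$, put
\[S_k(\fA,t):=\frac{(k-1)!^d}{\Omega_\infty^{k\Sg}}\sum_{0\neq x\in(t+\fA)/U_N}x^{-k\Sg}.\]
If $t=a_0e_1+b_0e_2$ in a decomposition \eqref{E:frame}, then the definitions give
\begin{equation}\label{E:Damerell}
S_k(\fA,t)=\bE_k(\,\cdot\,;\fa,\fb,a_0,b_0)[\fA].
\end{equation}

\begin{prop}\label{P:integral}
If $t\notin\fA$, then $S_k(\fA,t)\in\cV$.
\end{prop}

\begin{proof}
Order the two summands in \eqref{E:frame} so that $b_0\notin\fb$. Then all Fourier coefficients in \eqref{E:Fourier} lie in $\cV$, and Lemma \ref{L:CM} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:improved}}
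Let $k$ run through the integers $n!$ with $n$ large. Thus $k\to0$ in $\Z_p$, and $k$ is eventually divisible by any given integer. Define an unramified Hecke character of $K$ by
\[\psi_k(\fA)=\alpha^{-(k/h_K)\Sg}\qquad\text{if }\fA^{h_K}=(\alpha).\]
Then $\psi_k((x))=x^{-k\Sg}$ for $x\in K^\times$, and $\psi_k(\fc\fo_K)=\rN\fc^{-k}$ for ideals $\fc$ of $F$. By \eqref{E:ell} we have $\psi_k(\fA)=\exp(k\ell_\Sg(\Fr_\fA))$ for $\fA$ prime to $\Sg_p$. So $\exp(k\ell_\Sg)$ is the $p$-adic avatar of $\psi_k$, and $\psi_k(\fA)\to1$ for each such $\fA$. Put
\[\bL_k(\chi):=\frac{(k-1)!^d}{\Omega_\infty^{k\Sg}}\sum_{\fB}\chi\psi_k(\fB),\]
where $\fB$ runs over the integral ideals prime to the conductor of $\chi$. The series converges absolutely to the Hecke $L$-value $L(0,\chi\psi_k)$. The interpolation formula (\cite[Theorem 5.3.0]{Katz}, \cite[Theorem II]{HT93}) gives
\begin{equation}\label{E:interp}
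\cL_\Sg^{\ell_\Sg}(k,\chi)=C\eta_k\,\bL_k(\chi)\prod_{\fP\in\Sg_p}\bigl(1-\chi\psi_k(\Pbar)\bigr)\bigl(1-\chi\psi_k(\fP)^{-1}\rN\fP^{-1}\bigr).
\end{equation}
Here $C\neq0$ is independent of $k$, and $\eta_k$ is a $p$-adic unit which includes the $p$-adic period. Since $|\psi_k(\fP)^{-1}\rN\fP^{-1}|_p=\rN\fP^{1-k}<1$, the last factors are units. Comparing with \eqref{E:improved}, we obtain
\begin{equation}\label{E:size}
|\cL_\Sg^*(k,\chi)|_p=|C\,\bL_k(\chi)|_p.
\end{equation}

\smallskip
(i) By \eqref{E:size}, it suffices to show that $\bL_k(\chi)$ is $p$-adically bounded. Choose a prime $\fq$ of $K$, prime to $p$ and to the conductor of $\chi$, with $\chi(\fq)\neq1$. Let $\ff$ be $\fq$ times the conductor, and take $N\in\ff$. Let $\fB$ run over integral representatives, prime to $p\ff$, of the ray classes modulo $\ff$. The integral ideals in the class of $\fB$ are the $x\fB$ with $x\in1+\ff\fB^{-1}$. The element $x$ is determined up to the units of $K$ congruent to $1$ modulo $\ff$, among which $U_N$ has a finite index $m$. Therefore
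\[m\,\bigl(1-\chi\psi_k(\fq)\bigr)\,\bL_k(\chi)=\sum_\fB\chi\psi_k(\fB)\,S_k(\ff\fB^{-1},1).\]
As $1\notin\ff\fB^{-1}$, the right side lies in $\cV$ by Proposition \ref{P:integral}. On the left, $1-\chi\psi_k(\fq)$ tends to $1-\chi(\fq)\neq0$. This proves (i).

\smallskip
(ii) The $p$-adic zeta function of $F$ takes the value $\zeta_F(1-k)\prod_{\mathfrak p\mid p}(1-\rN\mathfrak p^{k-1})$ at $1-k$, where $\zeta_F$ is the Dedekind zeta function \cite{DR}. Under the Leopoldt conjecture it has a simple pole at $1$ \cite{Colmez}. So $k\,\zeta_F(1-k)$ tends to a non-zero limit. By \eqref{E:size}, it suffices to show that $|\bL_k(\one)/\zeta_F(1-k)|_p$ is eventually a non-zero constant.

Fix $N$. For $\fA$ as in \eqref{E:frame}, put
\[\bG_{k,\fA}:=\sum_\fc\rN\fc^k\,\bE_k(\tau;\fc\fa,\fc\fb,0,0)\in M_k(\fa,\fb;N),\]
where $\fc$ runs over representatives of $\Cl(F)$ prime to $p$. The non-constant coefficients of this form lie in $\cV$. By the functional equation of $\zeta_F$, its constant term is
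\[[\fo_F^\times:U_N]\frac{(k-1)!^d}{(2\pi i)^{kd}}\,\rN\fa^{-k}\zeta_F(k)=C_1\,(\Delta_F\rN\fa)^{-k}\zeta_F(1-k),\qquad C_1=\frac{[\fo_F^\times:U_N]\sqrt{\Delta_F}}{2^d}.\]
Since $|\zeta_F(1-k)|_p\to\infty$, the $q$-expansion of $\bG_{k,\fA}/(C_1\zeta_F(1-k))$ is eventually integral and congruent to $1$. By Lemma \ref{L:CM}, the same then holds for its value at $\fA$.

The number $\psi_k(\fA)^{-1}S_k(\fA,0)$ is $[\fo_K^\times:U_N]$ times the contribution of the class of $\fA^{-1}$ to $\bL_k(\one)$. Let $\delta$ be the order of the kernel of $\Cl(F)\to\Cl(K)$, which is a power of $2$. Let $\fA$ run over representatives of the cokernel, prime to $p$. Then \eqref{E:Damerell} gives
\[\frac{\delta\,[\fo_K^\times:U_N]}{C_1}\cdot\frac{\bL_k(\one)}{\zeta_F(1-k)}=\sum_\fA\psi_k(\fA)^{-1}\frac{\bG_{k,\fA}[\fA]}{C_1\zeta_F(1-k)}.\]
The sum has $\delta h_{K/F}$ terms, each eventually congruent to $1$. It is therefore a unit by \eqref{H1}, and (ii) follows.\qed

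\section{Iwasawa modules and the application to $p$-adic $L$-functions}\label{S:Iw}

\subsection{Hsieh's divisibility}
Let $\chi\neq\one$. By \eqref{H2}, the field $H_\infty=HK_\infty$ has Galois group $G\times\Gamma$ over $K$. Let $M$ be the maximal abelian pro-$p$ extension of $H_\infty$ unramified outside $\Sg_p$. The group $G\times\Gamma$ acts on $X_0=\Gal(M/H_\infty)$ by conjugation, and $X_0$ is a finitely generated torsion $\Z_p[[\Gamma]]$-module \cite[Theorem 1.2.2]{HT94}. Define
\[\bchi:G\times\Gamma\to\Lambda^\times,\quad(g,\gamma)\mapsto\chi(g)[\gamma],\qquad\quad X_\Sg(\chi):=\Lambda\otimes_{\bchi,\,\Z_p[[G\times\Gamma]]}X_0,\]
and let $F_\Sg(\chi)\in\Lambda$ be a characteristic power series of $X_\Sg(\chi)$.

\begin{thm}[{Hsieh \cite[Theorem 2]{Hsieh}}]\label{T:Hsieh}
Under \eqref{H1} and \eqref{H2}, $\cL_\Sg(\chi)$ divides $F_\Sg(\chi)$ in $\Lambda$.
\end{thm}

The cited theorem concerns a character $\chi$ of $\Gal(K'/K)$, where $K'\supset K(\mu_p)$ is a finite abelian extension of $K$. It assumes that $p\nmid6h_{K/F}\Delta_F[K':K]$, that $\chi$ is unramified at $\Sgbar_p$, and that $\chi\omega_K^{-a}$ is unramified at $\Sg_p$ for some $a\not\equiv2\pmod{p-1}$, where $\omega_K$ is the Teichm\"uller character. We take $K'=H(\mu_p)$ and $a=0$, which is allowed because $p\geq5$. Replacing $H$ by $K'$ does not change $X_\Sg(\chi)$, since $[K':H]$ is prime to $p$. A gap in a non-vanishing result used in \cite{Hsieh} has been filled by Burungale, He, Tian and Ye \cite[Theorem 6.7]{BHTY}.

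\subsection{The construction of a determinant}
The localization $R$ of $\Lambda$ at its augmentation ideal is a regular local $E$-algebra with residue field $E$. Let $\fm$ be its maximal ideal. We identify $\fm/\fm^2$ with $E\otimes_{\Z_p}\Gamma$ by $[\gamma]-1\mapsto\gamma$.

\begin{prop}\label{P:det}
Let $\chi\neq\one$ satisfy \eqref{Leo}. There are lifts $a_{ij}\in\fm$ of the elements $\gamma_{ij}\in\fm/\fm^2$ of \eqref{E:Linv} such that $F_\Sg(\chi)$ divides $D:=\det(a_{ij})$ in $R$.
\end{prop}

\begin{proof}
Put $X=R\otimes_\Lambda X_\Sg(\chi)$ and $\cG=\Gal(M/K)$. Fix $\sigma_0\in\cG$ with $\chi(\sigma_0)\neq1$. Commutators in $\cG$ lie in $X_0$, so we can define
\[\kappa:\cG\to X,\qquad\kappa(g)=1\otimes\sigma_0g\sigma_0^{-1}g^{-1}.\]
The commutator identity $[\sigma_0,gh]=[\sigma_0,g]\cdot g[\sigma_0,h]g^{-1}$ gives the first of the following formulas, and the first implies the second:
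\begin{equation}\label{E:cocycle}
\kappa(gh)=\kappa(g)+\bchi(g)\kappa(h),\qquad\kappa(ghg^{-1})=\bchi(g)\kappa(h)+(1-\bchi(h))\kappa(g).
\end{equation}
For $x\in X_0$ we have $\kappa(x)=(\bchi(\sigma_0)-1)(1\otimes x)$, and $\bchi(\sigma_0)-1\in R^\times$. So $\kappa(X_0)$ generates $X$.

For each $w\in\Sgbar_p$ choose a decomposition group $\cG_w\subset\cG$, at a prime above $v_i$ if $w=w_i$. Its commutator subgroup lies both in the inertia group and in $X_0$. It is therefore trivial, because $M/H_\infty$ is unramified above $w$. Comparing $\kappa(gh)$ with $\kappa(hg)$ gives
\begin{equation}\label{E:commute}
(\bchi(h)-1)\kappa(g)=(\bchi(g)-1)\kappa(h)\qquad(g,h\in\cG_w).
\end{equation}
Now adjoin elements $z_w$ that make $\kappa$ a coboundary on each $\cG_w$. That is, let $Z$ be the quotient of $X\oplus\bigoplus_{w\in\Sgbar_p}Rz_w$ by the submodule generated by the elements
\[\rho_w(g):=\kappa(g)-(\bchi(g)-1)z_w\qquad(w\in\Sgbar_p,\ g\in\cG_w).\]
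We also write $\kappa$ for the induced map $\cG\to Z$.

\smallskip
\emph{Step 1: $X_P\simeq Z_P$ for every prime $P$ of $R$ of height one.} We first show that for each $w$ there is $h\in\cG_w$ with $\bchi(h)-1\notin P$. If $w$ is regular, take any $h$ with $\chi(h)\neq1$. Otherwise $\chi$ is trivial on $\cG_w$. Now $\lcyc$ is ramified at $w$, whereas $\ell_\Sg$ is unramified and non-zero at $w$ by Lemma \ref{L:ell}. Hence the elements $\bchi(h)-1$ span a subspace of $\fm/\fm^2$ of dimension at least two, and they cannot all lie in the principal ideal $P$.

By \eqref{E:commute} we have $(\bchi(h)-1)\rho_w(g)=(\bchi(g)-1)\rho_w(h)$. So over $R_P$ all the relations at $w$ follow from $\rho_w(h)$, and this one relation just eliminates $z_w$.

\smallskip
\emph{Step 2: $\kappa(\cG)\subset\fm Z$, and $z_{w_1},\dots,z_{w_r}$ generate $Z$.} We start with a remark. Suppose that $\kappa(\cG)\subset\fm^nZ$ for some $n\geq0$. Since $\bchi\equiv\chi\pmod\fm$, it follows from \eqref{E:cocycle} that $\kappa$ induces a homomorphism
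\[f^{(n)}:G_H\longrightarrow\fm^nZ/\fm^{n+1}Z\]
with the equivariance required in Lemma \ref{L:CFT}. It is unramified outside $p$ because $M/H$ is. It is also continuous. Indeed, if $J$ is the augmentation ideal of $\Z_p[[\Gamma]]$, then $X_0\to Z/\fm^{n+1}Z$ factors linearly through the finitely generated $\Z_p$-module $X_0/J^{n+1}X_0$.

Take $n=0$. For $g\in\cG_w$ fixing $H$ we have $\kappa(g)=(\bchi(g)-1)z_w\in\fm Z$. So $f^{(0)}=0$ by Lemma \ref{L:CFT}(i). As $\kappa(X_0)$ generates $X$, the image of $X$ lies in $\fm Z$. In particular $\kappa(\cG)\subset\fm Z$. If $w$ is regular and $h\in\cG_w$ has $\chi(h)\neq1$, then also
\begin{equation}\label{E:regular}
z_w=(\bchi(h)-1)^{-1}\kappa(h)\in\fm Z.
\end{equation}
By Nakayama's lemma, $Z$ is generated by the remaining elements $z_{w_1},\dots,z_{w_r}$.

\smallskip
\emph{Step 3: the relations.} By Step 2, the homomorphism $f=f^{(1)}$ is defined. If $w$ is regular and $g\in\cG_w$ fixes $H$, then $\kappa(g)=(\bchi(g)-1)z_w\in\fm^2Z$ by \eqref{E:regular}. So Lemma \ref{L:CFT}(ii) applies. For $x\in H_{v_i}^\times$ we have $f_{v_i}(x)=([\rec_{v_i}(x)]-1)z_{w_i}$, whence $f_{v_i}(u_j)=\gamma_{ij}z_{w_i}$. The lemma gives
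\[\sum_{i=1}^r\gamma_{ij}z_{w_i}=0\quad\text{in }\fm Z/\fm^2Z\qquad(j=1,\dots,r).\]
Since $\fm^2Z=\sum_i\fm^2z_{w_i}$, we can choose lifts $a_{ij}$ of the $\gamma_{ij}$ with $\sum_ia_{ij}z_{w_i}=0$ in $Z$. Then $Z$ is a quotient of the cokernel of the matrix $(a_{ij})$ on $R^r$. By Step 1, for every $P$ of height one,
\[\ord_PF_\Sg(\chi)=\length X_P=\length Z_P\leq\ord_PD.\]
As $R$ is factorial, $F_\Sg(\chi)$ divides $D$. If $r=0$, the argument says that $Z=0$ and that $F_\Sg(\chi)$ is a unit of $R$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:C}]
By Theorem \ref{T:Hsieh} and Proposition \ref{P:det}, we have $D=Q\cdot\cL_\Sg(\chi)$ for some $Q\in R$. Let $Q_0\in E$ be the residue of $Q$ modulo $\fm$. Each $\ell$ defines a local homomorphism $R\to E[[s]]$ with $[\gamma]\mapsto\exp(s\ell(\gamma))$. It sends $\cL_\Sg(\chi)$ to the Taylor series of $\cL_\Sg^\ell(s,\chi)$, and $a_{ij}$ to $\ell(\gamma_{ij})s+O(s^2)$. Hence, for every $\ell$,
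\begin{equation}\label{E:key}
(-1)^r\sL_\chi^\ell\,s^r+O(s^{r+1})=\bigl(Q_0+O(s)\bigr)\,\cL_\Sg^\ell(s,\chi).
\end{equation}
By Theorem \ref{T:improved}(i), we may put
\[B:=\cL_\Sg^*(0,\chi)\prod_{\fP\in\Sg_p\smallsetminus\Sg_p^{\irr}}\bigl(1-\chi(\Pbar)\bigr).\]
The factor at $w_i$ in \eqref{E:improved} is $-\ell_\Sg(\Fr_{w_i})s+O(s^2)$. So Lemma \ref{L:ell} gives
\[\cL_\Sg^{\ell_\Sg}(s,\chi)=B\,\sL_\chi^{\ell_\Sg}s^r+O(s^{r+1}),\qquad\sL_\chi^{\ell_\Sg}\neq0.\]
Comparing the coefficients of $s^r$ in \eqref{E:key} for $\ell=\ell_\Sg$, we find
\[Q_0B=(-1)^r.\]
Thus $\cL_\Sg^*(0,\chi)\neq0$ and $Q_0\neq0$. For arbitrary $\ell$ we may now divide \eqref{E:key} by $Q_0+O(s)$, which gives $\cL_\Sg^\ell(s,\chi)=B\sL_\chi^\ell s^r+O(s^{r+1})$. Formula \eqref{E:derivative} is the case $\ell=\lcyc$ when $r=1$, and both of its sides vanish when $r>1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:A} and \ref{T:B}]
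Let $\chi\neq\one$. By Theorem \ref{T:C} we have $\ord_{s=0}L_\Sg(s,\chi)\geq r_\Sg(\chi)$, with equality exactly when $\sL_\chi\neq0$. Moreover $\sL_\chi=1$ if $r_\Sg(\chi)=0$. Both theorems follow for such $\chi$.

Let $\chi=\one$. By Lemma \ref{L:ell}, each of the $\#\Sg_p$ Euler factors in \eqref{E:improved} has a simple zero at $s=0$. By Theorem \ref{T:improved}(ii), the function $\cL_\Sg^{\ell_\Sg}(s,\one)$ therefore has order $\#\Sg_p-1=r_\Sg(\one)$ there. Its value at $s=0$ is $L_\Sg(0,\one)$, which proves Theorem \ref{T:A} in this case.
\end{proof}

\begin{rem}
We have shown that $Q$ is a unit. So if $\chi\neq\one$ satisfies \eqref{Leo}, then $\cL_\Sg(\chi)$, $F_\Sg(\chi)$ and $D$ generate the same ideal of $R$. In other words, the main conjecture for $\chi$ holds after localization at the augmentation ideal.
\end{rem}

\begin{thebibliography}{BHTY25}

\bibitem[BH22]{BH}
A.~Betina and M.-L. Hsieh, \emph{CM congruence and trivial zeros of the Katz $p$-adic $L$-functions for CM fields}, arXiv:2202.07286. Numbering refers to the version of February 2022.

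\bibitem[BHTY25]{BHTY}
A.~Burungale, W.~He, Y.~Tian and X.~Ye, \emph{Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications}, arXiv:2508.19706.

\bibitem[BS19]{BS1}
K.~B\"uy\"ukboduk and R.~Sakamoto, \emph{On the non-critical exceptional zeros of Katz $p$-adic $L$-functions for CM fields}, Adv. Math. (2022), arXiv:1904.01644.

\bibitem[BS20]{BS2}
K.~B\"uy\"ukboduk and R.~Sakamoto, \emph{$\mathcal L$-invariants, $p$-adic heights and factorization of $p$-adic $L$-functions}, Int. Math. Res. Not., arXiv:2006.02264.

\bibitem[CH22]{CH}
M.~Chida and M.-L. Hsieh, \emph{The derivative formula of $p$-adic $L$-functions for imaginary quadratic fields at trivial zeros}, arXiv:2205.14711.

\bibitem[Col88]{Colmez}
P.~Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{91} (1988), 371--389.

\bibitem[DKV18]{DKV}
S.~Dasgupta, M.~Kakde and K.~Ventullo, \emph{On the Gross--Stark conjecture}, Ann. of Math. (2) \textbf{188} (2018), 833--870.

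\bibitem[DR80]{DR}
P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem[FG81]{FG}
L.~Federer and B.~Gross, \emph{Regulators and Iwasawa modules}, Invent. Math. \textbf{62} (1981), 443--457.

\bibitem[Gor02]{Goren}
E.~Goren, \emph{Lectures on Hilbert modular varieties and modular forms}, CRM Monograph Series, vol.~14, Amer. Math. Soc., 2002.

\bibitem[GS93]{GS}
R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. \textbf{111} (1993), 407--447.

\bibitem[HT93]{HT93}
H.~Hida and J.~Tilouine, \emph{Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 189--259.

\bibitem[HT94]{HT94}
H.~Hida and J.~Tilouine, \emph{On the anticyclotomic main conjecture for CM fields}, Invent. Math. \textbf{117} (1994), 89--147.

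\bibitem[Hsi14]{Hsieh}
M.-L. Hsieh, \emph{Eisenstein congruence on unitary groups and Iwasawa main conjectures for CM fields}, J. Amer. Math. Soc. \textbf{27} (2014), 753--862.

\bibitem[Kat78]{Katz}
N.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[KS25]{KS}
G.~Kings and J.~Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, Ann. of Math. (2) \textbf{202} (2025).

\bibitem[Nek06]{Nek}
J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Rap78]{Rap}
M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978), 255--335.

\bibitem[Ser73]{Serre}
J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Modular functions of one variable III, Lecture Notes in Math., vol.~350, Springer, 1973, pp.~191--268.

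\end{thebibliography}
\end{document}
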